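# Existence and Stability of Vortices in Schwinger-Boson Mean-Field Theory of Two-Dimensional Antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we ask when Schwinger-boson mean-field theory has stable vortices, and answer the question in the full lattice theory with no ansatz for the bond field. For the nearest-neighbor square lattice we prove that no stable vortex exists anywhere in the disordered phase, contrary to an earlier continuum argument. We then add an exchange $J'=J(1+tS)$ along one diagonal. For small spin $S$ there is still no stable vortex if $t<-3/2$. For $-3/2<t<3$, a range that includes the triangular lattice, we prove that a self-consistent vortex exists whose energy cannot be lowered by any change in any finite region. This vortex is a spin singlet with gapped spinons, and vortex creation costs an energy of order $JS^2$.

## I. INTRODUCTION

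Schwinger-boson mean-field theory (SBMFT) describes a quantum antiferromagnet as a state of paired bosons [1,2]. It is the saddle point of a theory with many boson flavors, in which the spin $S$ becomes a continuous parameter. On the square lattice the bosons (spinons) are gapped for $S<S_c\simeq0.197$.

The pairing suggests an analogy with superconductors, and Ng [3] used it to look for vortices in the gapped phase. From a continuum approximation he concluded that they are stable topological excitations. He distinguished a spinless vortex centered on a plaquette from a vortex centered on a site, which may carry spin $S$ and is then a fermion for half-integer $S$. Similar objects had been found in resonating-valence-bond wavefunctions [4].

The now standard gauge-theory picture [5] differs from Ng's on one point. It expects a $Z_2$ vortex, or vison, only when the pairing bonds form loops of odd length. Phases with such bonds were located numerically on the square lattice with one diagonal coupling [6], and a small-$S$ loop expansion was developed in Ref. [7].

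The evidence that a stable vortex solves the lattice equations is incomplete even in these phases. Huh, Punk and Sachdev [8] obtained a vison by numerically minimizing a phenomenological quartic functional (see also Ref. [9]). Misguich [10] solved the full equations on clusters of up to 144 sites, and the separated vison pairs that he reports have four negative Hessian eigenvalues. To our knowledge there has been no proof that SBMFT has a stable vortex, and no proof that Ng's vortices are unstable.

We give both proofs here. In Section II we formulate the lattice problem and state the result. The main input is a lower bound on the energy of an arbitrary inhomogeneous state. In Section III we exclude stable vortices when the pairing bonds are bipartite, and construct one when they are not. In Section IV we show that this vortex solves the mean-field equations and binds no spin. Section V summarizes what has and has not been shown. The energy bound is derived in the Appendices.

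## II. LATTICE DESCRIPTION FOR SBMFT

We place spins on $\mathbb Z^2$, with exchange $J$ along $e_1=(1,0)$ and $e_2=(0,1)$ and exchange $J'\ge0$ along $e_3=(-1,-1)$. A *bond* is a pair of sites with $J_{ij}>0$. The model of Ref. [3] has $J'=0$, and the triangular lattice has $J'=J$. We set $J=1$.

A *state* is a pair of matrices $N_{ij}=\langle Z^\dagger_{j\uparrow}Z_{i\uparrow}\rangle$ and $\Delta_{ij}=\langle Z_{i\uparrow}Z_{j\downarrow}\rangle=-\Delta_{ji}$ with

$$\Gamma=\begin{pmatrix}1+N&\Delta\\ \Delta^\dagger&N^T\end{pmatrix}\ge0 .\tag{1}$$

Every boson state, condensed or not, gives such a pair after averaging over spin rotations. Conversely, every such pair belongs to a Gaussian state. We call $\Gamma$ *admissible* if $N_{ii}=S$ on every site. Then $|N_{ij}|\le S$ and $|\Delta_{ij}|^2\le S(1+S)$. SBMFT minimizes

$$E(\Gamma)=-\sum_{i,j}J_{ij}|\Delta_{ij}|^2\tag{2}$$

over admissible states. Sums over $i,j$ run over ordered pairs.

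For an antisymmetric bond field $Q$ we define

$$H(Q,\lambda)=\sum_{i\sigma}\lambda_iZ^\dagger_{i\sigma}Z_{i\sigma}-\sum_{i,j}\big(\bar Q_{ij}Z_{i\uparrow}Z_{j\downarrow}+{\rm h.c.}\big),$$

$$F(Q,\lambda)=\sum_{i,j}\frac{|Q_{ij}|^2}{J_{ij}}-2S\sum_i\lambda_i+E_0(Q,\lambda),\tag{3}$$

where $E_0$ is the ground-state energy of $H$. The mean-field equations require $\Gamma$ to be an admissible ground state of $H$ with $Q_{ij}=J_{ij}\Delta_{ij}$. For any state, completing the square gives

$$E(\Gamma)+\sum_{i,j}\frac{|Q_{ij}-J_{ij}\Delta_{ij}|^2}{J_{ij}}=\sum_{i,j}\frac{|Q_{ij}|^2}{J_{ij}}-2\sum_i\lambda_iN_{ii}+\langle H\rangle_\Gamma .\tag{4}$$

Hence an admissible state satisfies

$$E(\Gamma)\ge F(Q,\lambda)\quad\text{for }Q_{ij}=J_{ij}\Delta_{ij}\text{ and every }\lambda.\tag{5}$$

If $\sum_j|Q_{ij}|<\lambda_i$ for all $i$, the Gaussian determinant has an absolutely convergent expansion in closed walks $\gamma=(i_1,\dots,i_{2n})$:

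$$E_0=-\sum_{n\ge1}\frac1n\sum_\gamma W_\gamma\,Q_{i_1i_2}Q^\dagger_{i_2i_3}\cdots Q^\dagger_{i_{2n}i_1},\qquad W_\gamma=\int\frac{d\omega}{2\pi}\prod_{k=1}^{2n}\frac1{\lambda_{i_k}+(-1)^k\,{\rm i}\omega}.\tag{6}$$

The weight $W_\gamma$ is the overlap of two convolutions of decaying exponentials. It is therefore positive and decreasing in each $\lambda_i$.

We consider three regimes.

* **(a)** $J'=0$ and $0<S<S_c$.
* **(b)** $0<J'\le1+t_0S$, with $t_0<-3/2$ fixed and $S$ sufficiently small.
* **(c)** $J'=1+tS$, with $-3/2<t<3$ fixed and $S$ sufficiently small.

Each has a uniform solution $Q^0_{i,i+e_\alpha}=q_\alpha$, $\lambda_i=\lambda_0$, with pairing $\Delta^0$ and energy $e_0$ per site. In (a) and (b) it is the solution of Ref. [1], with $q_1=q_2=q<\lambda_0/4$ and $q_3=0$. In (c) all three $q_\alpha$ are positive (Appendix B).

Call a bond *active* if $\Delta^0$ is nonzero on it. On active bonds we write $\Delta_{ij}=\Delta^0_{ij}r_{ij}\zeta_{ij}$, with $r\ge0$ and $|\zeta|=1$. A gauge transformation multiplies $\zeta_{ij}$ by $g_ig_j$, with $|g_i|=1$. A *rhombus* is a cycle $ijkl$ of four active bonds. Its flux $\Phi\in(-\pi,\pi]$ is defined by $e^{{\rm i}\Phi}=\zeta_{ij}\bar\zeta_{jk}\zeta_{kl}\bar\zeta_{li}$. We measure the departure from the uniform solution by the gauge-invariant quantity

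$$D(\Gamma)=\sum_{\rm active}(r-1)^2+\sum_{\rm rhombi}r_{ij}r_{jk}r_{kl}r_{li}(1-\cos\Phi)+\frac1S\sum_{\rm inactive}|\Delta|^2 .\tag{7}$$

An admissible state on the plane is *localized* if $D<\infty$. The vortices of Ref. [3] are localized whatever their core, because their plaquette fluxes and amplitude corrections decay as the inverse square of the distance.

A *local modification* of $\Gamma$ is a state with the same $N_{ij}$ and $\Delta_{ij}$ for all $i,j$ outside some finite set. Its energy differs from that of $\Gamma$ by a finite sum. Following the usual characterization of ground states of infinite systems [11], we call an admissible state *stable* if no admissible local modification has lower energy.

**Theorem.** *In regimes (a) and (b), every stable localized state has $D=0$, so there is no stable vortex.*

*In regime (c) there is a stable localized state with odd vorticity. It is the Bogoliubov vacuum of $H(Q,\lambda)$ with $Q_{ij}=J_{ij}\Delta_{ij}$ and $\lambda_i=\frac12+O(S)$, and its spinon gap is at least $\frac12-O(\sqrt S)$. On a large torus, a well-separated pair of vortices can be created with energy at most $[2w+O(S)]S^2$, where*

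$$w=\tfrac43-\tfrac4{27}t^2 ,$$

*and any state containing a vortex costs at least $cS^2$, with $c=c(t)>0$.*

Vorticity is defined in Section III B. Tori have side $L$ divisible by 16, and $\epsilon_L$ denotes an error that vanishes as $L\to\infty$ at fixed $S$. The positive constants $c,C$ never depend on $L$ or on the state. In regime (c) they are also independent of $S$.

The proof uses three tools.

*Energy bound.* In all three regimes, every admissible state on the torus satisfies

$$E(\Gamma)\ge L^2e_0+cS^2D(\Gamma)-\epsilon_L .\tag{8}$$

This is proved in Appendices A and B. In particular, no inhomogeneous or complex bond field has a lower energy density than the uniform solution.

*Trial states.* Two operations preserve (1). *Damping* replaces $N,\Delta$ by $\kappa N\kappa,\ \kappa\Delta\kappa$, with $\kappa$ diagonal and $0\le\kappa_i\le1$. *Noise* adds a non-negative diagonal matrix to $N$. For $\lambda=\lambda_0$ and $\|Q\|<\lambda_0$, the ground state of $H$ has

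$$N^Q=\tfrac12\big[(1-QQ^\dagger/\lambda_0^2)^{-1/2}-1\big].\tag{9}$$

Suppose that $|Q_{ij}|\le C\sqrt S$ and $N^Q_{ii}\le2S$. We make this state admissible by damping where $N^Q_{ii}>S$ and adding noise elsewhere. This changes $\Delta_{ij}$ by at most $CS^{-1/2}(|N^Q_{ii}-S|+|N^Q_{jj}-S|)$. By (4), the resulting state obeys

$$E(\Gamma)+\sum_{i,j}\frac{|Q_{ij}-J_{ij}\Delta_{ij}|^2}{J_{ij}}\le F(Q,\lambda_0)+C\sum_i|N^Q_{ii}-S| .\tag{10}$$

*Gluing.* Given admissible states $\Gamma,\tilde\Gamma$ and site angles $\theta_i\in[0,\pi/2]$, regarded as a diagonal matrix, put

$$\Gamma_1=\cos\theta\,\Gamma\cos\theta+\sin\theta\,\tilde\Gamma\sin\theta,\qquad \Gamma_2=\sin\theta\,\Gamma\sin\theta+\cos\theta\,\tilde\Gamma\cos\theta .$$

Both are admissible. On each bond,

$$\Delta_1+\Delta_2=\cos(\theta_i-\theta_j)(\Delta+\tilde\Delta),\qquad\Delta_1-\Delta_2=\cos(\theta_i+\theta_j)(\Delta-\tilde\Delta).$$

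The parallelogram identity therefore gives

$$[E(\Gamma_1)-E(\Gamma)]+[E(\Gamma_2)-E(\tilde\Gamma)]=\sum_{\rm bonds}J_{ij}\Big[\sin^2(\theta_i-\theta_j)|\Delta+\tilde\Delta|^2+\sin^2(\theta_i+\theta_j)|\Delta-\tilde\Delta|^2\Big].\tag{11}$$

In two dimensions $\theta$ can equal $\pi/2$ on any given finite set, have finite support, and have $\sum_{\rm bonds}(\theta_i-\theta_j)^2$ as small as we please. This is the logarithmic cutoff familiar from Mermin–Wagner arguments [12].

## III. STATIC VORTICES IN THE DISORDERED STATE

### A. Bipartite pairing

We begin with regimes (a) and (b), where the rhombi are the square plaquettes. Orient each active bond from sublattice $A$ to sublattice $B$. Then $\zeta$ is an ordinary $U(1)$ gauge field with curl $\Phi$. It is the staggered gauge field of Refs. [2,3].

First we show that weak flux is cheap. Take $Q=Q^0\zeta$ on the torus. In the expansions of (6) and (9), each closed walk carries its positive $\zeta=1$ weight times the cosine of the flux through it. The walks of length $2n$ from a given site have total weight at most $C(4q/\lambda_0)^{2n}$.

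For $2n<L/2$, the flux through a walk is a combination of the plaquette fluxes in a box of side $n$, with integer coefficients of size at most $2n$. One minus its cosine is thus at most $Cn^4\sum_{\rm box}\Phi^2$. Longer walks contribute $\epsilon_L$. Summing over walks, both $F-L^2e_0$ and $\sum_i|N^Q_{ii}-S|$ are at most $C\sum\Phi^2+\epsilon_L$. Also $N^Q_{ii}\le S+\epsilon_L$. Equations (10) and (8) then give an admissible state $\tilde\Gamma$ with

$$E(\tilde\Gamma)-L^2e_0\le C\sum\Phi^2+\epsilon_L,\qquad\sum_{\rm bonds}J_{ij}|\tilde\Delta-\Delta^0\zeta|^2\le C\sum\Phi^2+\epsilon_L .\tag{12}$$

Now let $\Gamma$ be stable and localized, with phases $\zeta$, and fix $\eta>0$. Write $B_R=[-R,R]^2$. Choose $R>\eta^{-1/2}$ so large that $\sum\Phi^2$ and $\sum|\Delta-\Delta^0\zeta|^2$, taken outside $B_R$, are below $\eta$. Choose $\theta=\pi/2$ on $B_{R+1}$ and $\theta=0$ outside some $B_{R'-1}$, with $\sum(\theta_i-\theta_j)^2\le\eta$.

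Embed $B_{R'}$ in a much larger torus. On the closed annulus between the boundaries of $B_R$ and $B_{R'}$ put $\tilde\zeta=\zeta$. This fixes the total flux through the inner hole only modulo $2\pi$. We may therefore extend $\tilde\zeta$ inward with equal flux in every plaquette and total flux at most $\pi$ in modulus. The hole then contributes at most $\pi^2/(2R)^2$ to $\sum\tilde\Phi^2$. We treat the exterior in the same way. For large $L$ we obtain $\sum\tilde\Phi^2\le C\eta$. Let $\tilde\Gamma$ be the state (12) belonging to $\tilde\zeta$.

We glue $\Gamma$ and $\tilde\Gamma$. The state $\Gamma_1$ is a local modification of $\Gamma$ on the plane. The state $\Gamma_2$ lives on the torus and equals $\Gamma$ in $B_R$. The last term of (11) is supported in the annulus, where $\Delta$ and $\tilde\Delta$ are both close to $\Delta^0\zeta$. Hence the right side of (11) is at most $C\eta$.

Stability gives $E(\Gamma_1)-E(\Gamma)\ge0$, so

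$$E(\Gamma_2)\le L^2e_0+C\eta+\epsilon_L .$$

By (8), the part of $D(\Gamma)$ inside $B_R$ is at most $C\eta$. Letting $\eta\to0$ and $R\to\infty$ gives $D(\Gamma)=0$. This proves the first part of the Theorem.

### B. Non-bipartite pairing

In regime (c) the active bonds form a triangular lattice, and we first define vorticity.

On a triangle with nonzero bonds, the equations $\zeta_{ij}=g_ig_j$ have exactly two solutions $\pm g$, which we call *frames*. Let two triangles share the side $jk$ and form a rhombus of flux $\Phi$. Their frames satisfy $(g'_j/g_j)^2=e^{\pm{\rm i}\Phi}$, and $g'_k/g_k$ is the conjugate of $g'_j/g_j$. If $|\Phi|<\pi$, we match the frames by requiring ${\rm Re}(g'_j/g_j)>0$. Carried around a closed chain of triangles, a frame returns with a sign. This sign is gauge invariant and depends continuously on $\Delta$ wherever it is defined.

Call a site *good* if the six triangles around it have $r>1/2$ on all sides and consecutive triangles form rhombi with $|\Phi|<\pi/3$. Around a good site $j$ the phase of $g_j$ changes by less than $\pi$ in total, so the sign is $+1$. The sign of a chain is therefore unchanged when the chain is moved across good sites. There are at most $CD$ bad sites.

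In a localized state all sufficiently large chains thus have the same sign. We call the state a *vortex*, or say that it has odd vorticity, if this sign is $-1$. On the torus, a contractible chain of sign $-1$ encloses a bad site. By (8) it costs at least $cS^2-\epsilon_L$, which is the lower bound in the Theorem.

We need a sharper form of (8), also derived in Appendix B. Write $Q=\sqrt S\,b$ and put

$$x_{ij}=|b_{ij}|^2,\quad\rho_i=\sum_jx_{ij},\quad p_{i\alpha}=x_{i,i+e_\alpha}+x_{i,i-e_\alpha},\quad\delta_{i\alpha}=x_{i,i+e_\alpha}-x_{i,i-e_\alpha}.$$

A superscript $0$ denotes the uniform solution. It has $p^0=p^*+O(S)$, where

$$p^*=\big(\tfrac13-\tfrac t9,\ \tfrac13-\tfrac t9,\ \tfrac13+\tfrac{2t}9\big),\qquad w=2(1-|p^*|^2).$$

For a fixed number $K$ define

$$G_K=Y+\sum_i\Big[\tfrac32|p_i-p^0|^2+\tfrac12|\delta_i|^2+(K-3)(\rho_i-\rho^0)^2\Big],\qquad Y=\sum_{(i,k)}\big|b_{ij}\bar b_{kj}-b_{ij'}\bar b_{kj'}\big|^2 .\tag{13}$$

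Here $(i,k)$ runs over ordered pairs of distinct sites with two common neighbors $j,j'$. With $\lambda_i=\lambda_0+\frac12SK(\rho_i-\rho^0)$, all $|b_{ij}|\le2$, and $S$ small depending on $K$,

$$\big|F(Q,\lambda)-L^2e_0-S^2G_K\big|\le C_KS^3D+\epsilon_L .\tag{14}$$

In this inequality $D$ is evaluated at $\Delta_{ij}=Q_{ij}/J_{ij}$.

*A pair of vortices.* Choose triangles $z_1,z_2$ separated by $\frac L2e_1$. Reverse the sign of $b^0$ on the bonds crossed by a dual path joining them. A chain around either endpoint then has sign $-1$. Exactly three rhombi at each endpoint acquire flux $\pi$. A rhombus with sides along $e_\alpha$ and $e_\beta$ adds $4p^0_\alpha p^0_\beta$ to $Y$, so $Y=2w+O(S)$.

Only walks that come within their own length of an endpoint are affected by the reversal. If we also change the moduli by $O(S)$ near the endpoints, (9) gives

$$N^Q_{ii}-S=S(\rho_i-\rho^0)+3S^2\big[(bb^\dagger)^2-(b^0b^{0\dagger})^2\big]_{ii}+{\rm error}_i,\qquad\sum_i|{\rm error}_i|\le CS^3+\epsilon_L .$$

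Adding $(s,s,-s)$ to the values of $x$ on the sides $(ij,ik,jk)$ of a triangle changes $\rho_i$ alone. Finitely many such changes, each of size $O(S)$, cancel the first two terms up to $O(S^3)$. Equation (10), together with (14) at $K=0$, now gives an admissible reference state with

$$E(\Gamma^{\rm ref})\le L^2e_0+(2w+CS)S^2+\epsilon_L .\tag{15}$$

Equations (10) and (8) also show that $J_{ij}\Delta^{\rm ref}_{ij}/\sqrt S$ is within $C\sqrt S$ of $b_{ij}$ on every bond. So all sites away from the endpoints are good, and chains around either endpoint still have sign $-1$. This proves the upper bound in the Theorem.

*Minimization.* Let $\mathcal E(R)$ be the least energy of an admissible state that agrees with $\Gamma^{\rm ref}$ outside the squares of radius $R$ around $z_1$ and $z_2$. The minimum exists by compactness. It is non-increasing in $R$, and by (8) and (15) its total variation is bounded uniformly in $L$. With $\ell=\lfloor\sqrt L\rfloor$, there is consequently an $R$ with $L/16\le R\le L/8-\ell$ and

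$$\mathcal E(R)-\mathcal E(R+\ell)\le C/\sqrt L .\tag{16}$$

Let $\Gamma_L$ attain $\mathcal E(R)$. By (5), (8), (14) and (15),

$$D(\Gamma_L)\le C,\qquad G_K(\Gamma_L)\le2w+C_KS+\epsilon_L .$$

The terms of $G_3$ are non-negative. One of the two halves of the torus centered on $z_1$ and $z_2$ therefore contains at most half of $G_3$. We work in that half.

The bad sites there are bounded in number and lie within distance $R+3$ of the center. Pass to a subsequence of $L$ along which their number is constant and each relative position is either constant or tends to infinity. This divides them into clusters. The product of the signs around the clusters equals the sign of a chain of radius $3L/16$. That chain lies where $\Gamma_L=\Gamma^{\rm ref}$, so the product is $-1$. Some cluster must have sign $-1$.

Translate this cluster to the origin and take an entrywise limit $\Gamma$. It is admissible, and by Fatou's lemma it is localized, with

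$$G_3(\Gamma)\le w+CS,\qquad G_K(\Gamma)\le2w+C_KS\quad(K\ge3).\tag{17}$$

Along every fixed large chain the bounds $r\ge1/2$ and $|\Phi|\le\pi/3$ survive the limit, and hence so does the sign $-1$. Thus $\Gamma$ is a vortex.

*Stability.* Suppose that an admissible modification $\Gamma'$ of $\Gamma$ in a finite set $X$ lowers the energy by $a>0$. Take a cutoff $\theta$ equal to $\pi/2$ on $X$ and its neighbors, and form

$$\cos\theta\,\Gamma_L\cos\theta+\sin\theta\,\Gamma'\sin\theta .$$

For large $L$ this state competes in $\mathcal E(R+\ell)$. As $L\to\infty$, its energy minus $E(\Gamma_L)$ tends to

$$-a+\sum_{i,j}J_{ij}\sin^2(\theta_i-\theta_j)|\Delta_{ij}|^2 .$$

This is negative for a slow enough cutoff, contradicting (16). Hence $\Gamma$ is stable.

We imposed no symmetry or reality condition on the core. The result is therefore compatible with the unstable solutions found in Ref. [10].

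## IV. SPINONS IN THE BACKGROUND OF A STABLE VORTEX

We now show that the vortex $\Gamma$ solves the mean-field equations and that its core holds no spin. Throughout, $Q_{ij}=J_{ij}\Delta_{ij}$.

*Lagrange multipliers.* For a finite set $X$, consider the states $\Gamma'$ that agree with $\Gamma$ outside $X$ and have prescribed densities $N'_{ii}=\nu_i$ in $X$. Let $v(\nu)$ be the minimum of

$$-2{\rm Re}\sum_{i,j}\bar Q_{ij}(\Delta'_{ij}-\Delta_{ij})$$

over these states. Damping and noise show that every $\nu\ge0$ is attainable, so $v$ is a finite convex function. Stability along the segment from $\Gamma$ to $\Gamma'$ gives $v(S,\dots,S)=0$.

Let $-2\lambda^X$ be a subgradient at this point. Testing with noise and with damping at one site gives

$$0\le\lambda^X_i\le S^{-1}\sum_jJ_{ij}|\Delta_{ij}|^2\le C .$$

Let $\lambda$ be a pointwise limit as $X$ exhausts the plane. Then no local modification of $\Gamma$, admissible or not, lowers $\langle H(Q,\lambda)\rangle$.

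In particular, $\langle H\rangle$ is stationary under Bogoliubov transformations on a bond. Evaluating $\langle[Z_{i\uparrow}Z_{j\downarrow},H]\rangle=0$ gives

$$(\lambda_i+\lambda_j)\Delta_{ij}=Q_{ij}+(QN^T+NQ)_{ij}=J_{ij}\Delta_{ij}+O(S^{3/2}).\tag{18}$$

This determines $\lambda_i+\lambda_j$ on strong bonds. To determine $\lambda_i$ itself we need an odd loop of strong bonds, so we must exclude nearly isolated bipartite islands in the core.

*Absence of islands.* We claim that there is a $\beta>0$ such that, for small $S$, every site lies on a closed walk of odd length at most $1/\beta$ whose bonds all have $|b|\ge\beta$.

Suppose not. Take a sequence of counterexamples with $S\to0$ and $\beta\to0$, translate the offending site to the origin, and pass to a limit of the $x_{ij}$. Since $K$ in (17) is arbitrary, the limit has $\rho_i=1$ everywhere. It also has

$$V:=\sum_i\Big[\tfrac32|p_i-p^*|^2+\tfrac12|\delta_i|^2\Big]\le w .$$

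The component $I$ of the origin in the graph of bonds with $x>0$ is bipartite. It is finite, because $V<\infty$ makes all distant bonds nonzero, and these form triangles. We show that such a component forces $V>w$.

The contribution of site $i$ and direction $\alpha$ to $V$ is $2(y_+^2+y_+y_-+y_-^2)$, where $y_\pm=x_{i,i\pm e_\alpha}-p^*_\alpha/2$. If one of the two bonds vanishes and the other has value $x$, this equals

$$\tfrac38p_\alpha^{*2}+2\big(x-\tfrac34p^*_\alpha\big)^2 .\tag{19}$$

If both vanish it equals $\frac32p_\alpha^{*2}$. So each vanishing bond costs at least $\frac38p_\alpha^{*2}$ at each end.

Let $I$ meet $m_\alpha$ lattice lines of direction $\alpha$. Each such line contains two vanishing bonds, so $V\ge\frac32\sum_\alpha m_\alpha p_\alpha^{*2}$. Since $\sum_\alpha p^*_\alpha=1$, the Cauchy–Schwarz inequality gives

$$V-w\ge\Big[\sum_\alpha\big(2+\tfrac32m_\alpha\big)^{-1}\Big]^{-1}-2 .\tag{20}$$

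Because $\rho_i=1$, the two classes of $I$ have equal size. For the same reason, $I$ is a single bond if any of its sites has only one nonzero bond. Three cases remain.

1. **$|I|\ge6$.** Order the $m_\alpha$ increasingly. Then $m_1\ge2$ and $m_1m_2\ge|I|$. If $(m_1,m_2)=(2,3)$, all six intersection points belong to $I$, and these lie on at least four lines of the third direction. So $m$ is componentwise at least $(3,3,3)$ or $(2,3,4)$. The right side of (20) is then at least $\frac{13}6-2$ or $\frac{520}{249}-2$. Both are positive.

2. **$|I|=4$.** Then $I$ is a rhombus and $m=(2,2,3)$. At each corner the two nonzero values of $x$ sum to one, so the squares in (19) add at least $(1-\frac34)^2=\frac1{16}$. Hence $V-w\ge\frac{65}{36}+\frac14-2>0$.

3. **$|I|=2$,** with the bond along $e_\alpha$. Its two sites alone give $V\ge1+3(1-2p^*_\alpha+|p^*|^2)$. Hence $V-w\ge2-6p^*_\alpha+5p_\alpha^{*2}\ge\frac15$.

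This proves the claim.

*The gap.* By (18), $\lambda_i+\lambda_j=1+O(S)$ on every bond of the odd walk. The alternating sum around the walk gives $\lambda_i=\frac12+O(S)$. Since $\sum_j|Q_{ij}|\le12\sqrt S$, every spinon energy is at least $\frac12-O(\sqrt S)$.

It remains to show that no spinon is present. Let $X_f$ be a linear combination of the $Z_{i\uparrow}$ and $Z^\dagger_{i\downarrow}$ with coefficient vector $f$. Then $[X_f,H]=X_{Mf}$, where $M$ is within $O(\sqrt S)$ of ${\rm diag}(\frac12,-\frac12)$ as an operator on $\ell^1\oplus\ell^1$. The vectors $f$ in its positive spectral branch give the spinon annihilators.

For finitely supported $f$, the Lindblad evolution with jump operator $X_f$, averaged over spin rotations, produces local modifications. It cannot lower $\langle H\rangle$, so

$${\rm Re}\langle X_f^\dagger[H,X_f]\rangle\ge0,\qquad\text{that is,}\qquad{\rm Re}\langle X_f^\dagger X_{Mf}\rangle\le0 .$$

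The entries of $\Gamma$ are bounded, so this extends to summable $f$.

For an annihilator, $\langle X_f^\dagger X_f\rangle$ is therefore non-decreasing along $f\mapsto e^{-sM}f$. It also tends to zero as $s\to\infty$, so it vanishes. Spin symmetry gives the same result for the other spin. Thus $\Gamma$ is the Bogoliubov vacuum of $H$, a pure and spin-rotation-invariant state. This completes the proof of the Theorem.

## V. CONCLUSION

We have shown that the vortices proposed in Ref. [3] are not stable anywhere in the disordered phase of the nearest-neighbor square lattice. Their flux can be spread by the staggered gauge field at arbitrarily small cost. This holds for every localized core, whether centered on a plaquette or on a site.

With a diagonal coupling, stable vortices appear for small $S$ at the threshold

$$J'=J\big[1-\tfrac32S+o(S)\big].$$

They exist for every fixed $t$ between $-3/2$ and $3$. On the triangular lattice the creation energy per vortex lies between $cJS^2$ and $[\frac43+O(S)]JS^2$.

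The vortex that we construct has no decoupled spin in its core. Adding a spinon to it, which is the known way to form a fermion [3,4], costs at least $J/2-O(J\sqrt S)$.

All of these statements concern the mean-field theory. In regimes (a) and (b) we have excluded stability against arbitrary local changes, but not metastability behind a finite barrier. In regimes (b) and (c) we have not estimated how small $S$ must be, and we have not determined the shape of the core. The finite-density liquid of unscreened fermionic vortices discussed in Ref. [3] is not a localized state and lies outside our results.

## APPENDIX A: THE ENERGY BOUND FOR $J'=0$

We derive (8) in regime (a). Put $Q=\Delta$ and choose in (5)

$$\lambda_i=\frac{\lambda_0}q\,a_i,\qquad a_i^2=\frac14\sum_j|Q_{ij}|^2 .$$

Sites with $a_i=0$ decouple and contribute nothing to $F$. Elsewhere $\sum_j|Q_{ij}|\le4a_i<\lambda_i$, so (6) converges.

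*Removing the flux.* Since $4$ divides $L$, the gauge transformation $g_{(x,y)}={\rm i}^{x+y}$, times a constant phase, makes $Q^0_{ij}=q$ for $i\in A$ and $j\in B$. Let $|Q|$ denote the field with the moduli of $Q$ and with $\zeta=1$. In (6), replacing $Q$ by $|Q|$ replaces the cosine of each flux by one. This is the flux expulsion of Ref. [7], here with inhomogeneous $\lambda$.

Keep only the plaquette walks in the difference. Their weights are bounded below because $\lambda_i$ is bounded above. We obtain

$$F(Q,\lambda)\ge F(|Q|,\lambda)+c\sum_{\rm plaquettes}r_{ij}r_{jk}r_{kl}r_{li}(1-\cos\Phi).\tag{A1}$$

*Reflections.* The Hamiltonian $H(|Q|,\lambda)$ consists of two copies of

$$h=\sum_i\lambda_id_i^\dagger d_i-\sum_{\rm bonds}|Q_{ij}|(d_id_j+d_i^\dagger d_j^\dagger).$$

We temporarily truncate all occupation numbers, so that $h$ is a real finite matrix. To each site we attach its $\lambda_i$ and the four half-bond factors $|Q_{ij}|^{1/2}$. We allow arbitrary arrangements of these site data, the strength of a bond being the product of its two half-bond factors.

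A plane bisecting bonds splits $h$ as

$$h_{\rm l}\otimes1+1\otimes h_{\rm r}-\sum_kU_k\otimes U'_k ,$$

with real matrices. Write a real ground state in Schmidt form as $\sum_ms_mu_m\otimes u'_m$. In these bases

$$\langle U\otimes U'\rangle=\sum_{mn}s_ms_nU_{mn}U'_{mn}\le\tfrac12\sum_{mn}s_ms_n\big(U_{mn}^2+U_{mn}'^2\big).$$

Using $\sum_m s_mu_m\otimes u_m$ and $\sum_m s_mu'_m\otimes u'_m$ as trial states, we see that the lowest energy is at least the average of the lowest energies of the two reflected arrangements. This is the argument of Ref. [13].

The chessboard estimate [14] now reads

$$E_0(|Q|,\lambda)\ge L^{-2}\sum_iE_0^{(i)},\tag{A2}$$

where $E_0^{(i)}$ belongs to the arrangement generated by reflecting the data of site $i$ over the whole torus.

To see this, note that the difference of the two sides satisfies the same reflection inequality. Minimize it over the finitely many arrangements of the given data and their mirror images. Both reflections of a minimizer are minimizers. Repeated reflections, first in one direction and then in the other, produce an arrangement generated by a single site, for which the difference is zero. Finally we remove the truncation.

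*Moments.* The arrangement generated by site $i$ has uniform $\lambda_i$. Its horizontal bonds alternate between two values $h_1,h_2$, and its vertical bonds alternate between $v_1,v_2$. Put $u=(h_1^2+h_2^2)/2$ and $v=(v_1^2+v_2^2)/2$, so that $u+v=2a_i^2$.

The horizontal chain has moments

$$\big\langle(2u+2h_1h_2\cos k)^m\big\rangle_k\le\binom{2m}mu^m ,$$

because $h_1h_2\le u$ and all moments of $\cos k$ are non-negative. The horizontal and vertical bond matrices commute and have vanishing odd moments. The moments per site of their sum therefore satisfy

$$M_{2n}\le\binom{2n}n\sum_m\binom nm^2u^mv^{n-m}=\binom{2n}n\big\langle(u+v+2\sqrt{uv}\cos k)^n\big\rangle_k\le\binom{2n}n^2a_i^{2n}.$$

The last expression is the moment of the uniform lattice with amplitude $a_i$. For $n=2$, direct evaluation gives

$$36a_i^4-M_4=3(u-v)^2+\tfrac12(h_1^2-h_2^2)^2+\tfrac12(v_1^2-v_2^2)^2\ge\sum_j\big(|Q_{ij}|^2-a_i^2\big)^2 .$$

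These formulas hold on the torus for $2n<L$. Higher moments contribute only $\epsilon_L$, since $4a_i/\lambda_i=4q/\lambda_0<1$.

Expanding the square root in the spinon energy gives

$$L^{-2}E_0^{(i)}=-\frac{M_2}{2\lambda_i}-\frac{M_4}{8\lambda_i^3}-\cdots,$$

with all coefficients negative. For a uniform amplitude $a$ and $\lambda=\lambda_0a/q$, the value of $F$ per site is $4a^2$ minus a term linear in $a$. It is stationary at $a=q$, so it equals $e_0+4(a-q)^2$. Equation (A2) therefore yields

$$F(|Q|,\lambda)\ge L^2e_0+\sum_i\Big[4(a_i-q)^2+c\sum_j\big(|Q_{ij}|^2-a_i^2\big)^2\Big]-\epsilon_L .$$

The sum over $i$ controls $\sum(r-1)^2$. Together with (A1), this proves (8).

## APPENDIX B: THE ENERGY BOUND AT SMALL $S$

We treat regimes (b) and (c) together. In (b) it suffices to take $t=t_0$, because lowering $J'$ raises $E$ and leaves $e_0$ and $D$ unchanged. For an admissible state and small $S$, the field $b_{ij}=J_{ij}\Delta_{ij}/\sqrt S$ satisfies $|b_{ij}|\le2$.

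*Expansion.* Write $\lambda_i=\frac12(1+S\mu_i)$ with $\mu_i$ bounded. In (6), $W_\gamma=1/(\lambda_i+\lambda_j)$ for $n=1$ and $W_\gamma=2+O(S)$ for $n=2$. Hence

$$F=-SL^2+S^2\Big[\sum_i\big(\mu_i(\rho_i-1)-tp_{i3}\big)-{\rm Tr}(bb^\dagger)^2\Big]+S^3\sum_\gamma u_\gamma ,\tag{B1}$$

where the $u_\gamma$ are the real parts of the remaining walk terms.

Two neighbors of a site have a second common neighbor unless they are opposite. Apply $|y+y'|^2=2|y|^2+2|y'|^2-|y-y'|^2$ to the corresponding entries of $bb^\dagger$. This gives the identity

$${\rm Tr}(bb^\dagger)^2=\sum_i\Big[3\rho_i^2-\tfrac32|p_i|^2-\tfrac12|\delta_i|^2\Big]-Y .\tag{B2}$$

*Uniform solution.* For uniform fields the bracket in (B1) is, per site,

$$\mu(\rho-1)-3\rho^2+\tfrac32|p|^2-tp_3 .$$

In (c) this is stationary at $p=p^*$ and $\mu=5+t/3$. All components of $p^*$ are positive precisely when $-3/2<t<3$. In (b) we fix $p_3=0$ and find $p^*=(\frac12,\frac12,0)$ and $\mu=\frac92$.

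Both stationary points are nondegenerate, since the Hessian in $p$ is positive on the plane $\rho=1$. The implicit function theorem gives an exact uniform stationary point $(p^0,\mu^0)$ within $O(S)$.

By translation invariance, this point is stationary in each $\lambda_i$ and in each active modulus. By complex conjugation it is stationary in the phases. In (b) it is also stationary in the diagonal bonds, since the gauge transformation $g=\pm{\rm i}$ on the two sublattices reverses all of them and nothing else. So it solves the mean-field equations.

*Leading order.* Now put $\mu_i=\mu^0+K(\rho_i-\rho^0)$. In regime (b), add the term $(-\frac32-t)\sum_ip_{i3}$, which is non-negative, to the definition (13) of $G_K$.

Insert (B2) into (B1) and complete the square. The bracket becomes a constant plus $G_K$, up to local polynomials with coefficients $O(S)$. We absorb these into the $u_\gamma$ of length two.

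We have $G_3\ge cD$, for three reasons. The site terms dominate $\sum_{i,j}(x_{ij}-x^0_{ij})^2$. The term $Y$ dominates the flux term of (7). In (b), the added term dominates the inactive bonds.

Equation (14) in both regimes is now equivalent to

$$\Big|\sum_\gamma\big[u_\gamma(b)-u_\gamma(b^0)\big]\Big|\le C_KD+\epsilon_L .\tag{B3}$$

Each $u_\gamma$ is gauge invariant, is unchanged by $b\to\bar b$, and depends only on bonds touching $\gamma$. For a walk of length $2n$, it and its first two derivatives are bounded by $C^nS^{\max(n-3,0)}$, where $C$ may depend on $K$. Walks longer than $L/2$ thus contribute $\epsilon_L$.

*Choice of gauge.* For any shorter walk, let $B$ be a square box of side $2n+4$ containing the bonds that touch it. Let $D_B$ be the part of $D$ in this box. We claim that in some gauge

$$\sum_{{\rm bonds\ in\ }B}|b-b^0|^2\le C^nD_B .\tag{B4}$$

If an active bond of $B$ has $r<1/2$, then $D_B\ge1/4$ and the claim is immediate. Otherwise $\sum_B\Phi^2\le CD_B$. Choose $\zeta=1$ on all vertical bonds and on the bottom row. The phase of each horizontal bond is then a signed sum of plaquette fluxes. This proves (B4) in regime (b).

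In regime (c), consider two diagonals related by $e_1$ or $e_2$. They are opposite sides of a rhombus. Their phases therefore add to zero, up to that rhombus flux and two phases already controlled. The remaining gauge freedom, $g=e^{\pm{\rm i}\varphi}$ on the two sublattices, sets one diagonal phase to zero. Every phase in $B$ is then bounded by a polynomial in $n$ times $D_B^{1/2}$, which proves (B4).

*Cancellation of the linear terms.* Expand $u_\gamma$ about $b^0$ in this gauge. By the symmetries above, its first derivatives in the imaginary directions and in the inactive bonds vanish. On an active bond, the real part of $b-b^0$, measured along $b^0$, equals $|b|-|b^0|+O(|b-b^0|^2)$. Hence

$$u_\gamma(b)-u_\gamma(b^0)=\sum_{{\rm active}\ e}\frac{\partial u_\gamma}{\partial|b_e|}(b^0)\,\big(|b_e|-|b^0_e|\big)+O\big(C^nS^{\max(n-3,0)}D_B\big).$$

This expression no longer depends on the gauge, so we may sum it over $\gamma$. The linear terms cancel, up to $\epsilon_L$, because $b^0$ is stationary for both $F$ and $G_K$. A given bond lies in at most $Cn^26^{2n}$ of the boxes belonging to walks of length $2n$. For small $S$ the errors therefore sum to at most $C_KD$.

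This proves (B3) and (14). Taking $K=3$, and using (5) and $G_3\ge cD$, gives (8).
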